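\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathcal E}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Local Pleijel theorem]{A local Pleijel theorem and the optimal volume of a local nodal domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u_k$ be the $k$-th Laplace eigenfunction on a closed Riemannian manifold $M^n$ with a $C^1$ metric. We show that a small ball $B$ meets at most
$$\gamma\,\frac{\Vol(B)}{\Vol(M)}\,k+Ck^{\frac{n-1}{n}}$$
nodal domains of $u_k$, where $\gamma=\gamma(n)$ is smaller than Pleijel's constant, and hence smaller than $1$. We also find the optimal lower bound for the volume of a local nodal domain, in every dimension and for all small radii. The bound of Chanillo, Logunov, Malinnikova and Mangoubi contains a logarithmic factor. We remove it on surfaces. For $n\ge3$ we construct spherical harmonics showing that it is necessary, with exactly the same power.
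\end{abstract}
\maketitle

\section{Introduction}

Let $(M^n,g)$, $n\ge2$, be a closed connected Riemannian manifold with a $C^1$ metric. Write $0=\lambda_1<\lambda_2\le\dots$ for the eigenvalues of the Laplace operator and $u_k$ for corresponding real eigenfunctions, $\Delta_gu_k+\lambda_ku_k=0$. The zero set of a function $u$ is denoted by $Z_u$. Courant's theorem bounds the number of nodal domains of $u_k$ by $k$. Pleijel's theorem \cite{P,BM} lowers this to $(\gamma_n+o(1))k$, where
$$\gamma_n=\frac{(2\pi)^n}{\omega_nV_n}<1 .$$
Here $\omega_n$ is the volume of the unit ball in $\R^n$, and $V_n$ is the volume of the ball whose first Dirichlet eigenvalue equals $1$.

Let $B(x,r)$ be a geodesic ball. A \emph{local nodal domain} of $u$ at $(x,r)$ is a component of $B(x,2r)\setminus Z_u$ that meets $B(x,r)$. Our first result localizes Pleijel's theorem.

\begin{theorem}\label{count}
There are $\gamma<\gamma_n$, depending only on $n$, and $r_0,C>0$, depending only on $(M,g)$, such that for all $k$, $x\in M$ and $r\le r_0$ the number of local nodal domains of $u_k$ at $(x,r)$ is at most
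$$\gamma\,\frac{\Vol(B(x,r))}{\Vol(M)}\,k+Ck^{\frac{n-1}{n}}.$$
In particular, this bounds the number of nodal domains that meet $B(x,r)$.
\end{theorem}

The study of local nodal domains was begun by Donnelly and Fefferman \cite{DF}, and their estimates were improved in \cite{CM,Lu,HL,M}. The closest earlier work is that of Chanillo, Logunov, Malinnikova and Mangoubi \cite{CLMM}. They proved the bound of Theorem \ref{count} with an unspecified constant $C_1(M)$ in place of $\gamma$, and observed that both terms have the right order. They also proved that a local nodal domain $\Omega$ of an eigenfunction with eigenvalue $\lambda>2$ satisfies
\begin{equation}\label{old}
\Vol(\Omega)\ge c\min\left(\lambda^{-n/2},\ \frac{r^n}{(\sqrt\lambda\log\lambda)^{n-1}}\right).
\end{equation}
For $r\le\lambda^{-1/2}$, Mangoubi \cite{M} had obtained \eqref{old} for analytic metrics, and with $\sqrt{\log\lambda}$ in place of $\log\lambda$ for smooth surfaces. His examples on the sphere have volume of order $r^n\lambda^{(1-n)/2}$, so the logarithm remained in question. The next two theorems settle this. Put
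$$L(\lambda)=1\quad\text{if }n=2,\qquad L(\lambda)=\log\lambda\quad\text{if }n\ge3.$$

\begin{theorem}\label{volume}
For every $\theta\in(0,1)$ there are $r_0,c>0$, depending on $(M,g)$ and $\theta$, with the following property. If $u$ is an eigenfunction with eigenvalue $\lambda\ge2$ and $r\le r_0$, then every local nodal domain $\Omega$ of $u$ at $(x,r)$ satisfies
$$\Vol(\Omega)\ge\min\left(\theta V_n\lambda^{-n/2},\ \frac{c\,r^n}{(\sqrt\lambda\,L(\lambda))^{n-1}}\right).$$
\end{theorem}

\begin{theorem}\label{sharp}
Let $M$ be the round sphere $S^n$, $n\ge2$. There are $r_0,C>0$ such that for every sufficiently large eigenvalue $\lambda$ and every $r\le r_0$, some eigenfunction with eigenvalue $\lambda$ has a local nodal domain $\Omega$ at some $(x,r)$ with
$$\Vol(\Omega)\le\min\left((1+o(1))V_n\lambda^{-n/2},\ \frac{C\,r^n}{(\sqrt\lambda\,L(\lambda))^{n-1}}\right).$$
Here $o(1)$ tends to $0$ as $\lambda\to\infty$, independently of $r$.
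\end{theorem}

Thus Theorem \ref{volume} improves \eqref{old} in two ways. The first entry carries the Faber--Krahn constant, and the logarithm disappears on surfaces. By Theorem \ref{sharp}, the constant in the first entry and the order of the second entry are optimal. For $n\ge3$ the examples have a nodal tube of length $r$ and width $r/(\sqrt\lambda\log\lambda)$, which follows an algebraic curve of degree about $\log\lambda$. The recent papers \cite{W,Ch} treat different quantities: the volume of the whole positivity set of a harmonic function, and the inner radius of a nodal domain.

The proofs of Theorems \ref{count} and \ref{volume} follow the scheme of \cite{DF,CLMM}, in which fast growth in narrow domains is played against a Remez inequality. We add a growth lemma that holds up to the spectral threshold, and insert it into Nazarov's counting argument from \cite[Section 3.2]{CLMM}. To get below $\gamma_n$ we use the packing idea of Bourgain \cite{B} and Steinerberger \cite{S}. On surfaces we adapt Eremenko's argument for harmonic functions \cite[Section 6]{M}, replacing $\log|\nabla u|$ by a function modeled on that of Dong \cite{D}.

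\medskip
\noindent\textbf{Notation.} We fix a finite atlas in which $g$ is uniformly elliptic and has bounded derivatives. The radius $r_0$ is small enough that all balls considered lie in one chart. The symbol $|E|$ stands for Lebesgue measure in the chart, which is comparable to $\Vol(E)$. We write $Q(y,\rho)=y+(-\rho,\rho)^n$ for a coordinate cube and $\D_t$ for the disc $\{|z|<t\}\subset\C$. We put $N=\sqrt\lambda$; for nonconstant eigenfunctions $N\ge\sqrt{\lambda_2}>0$. The constants $c,C$ may change from line to line. They may depend on $(M,g)$ and on the parameter $\delta$ below, but not on $u$, $x$ or $r$.

\medskip
Let $\Lambda(\Omega)$ be the first Dirichlet eigenvalue of an open set $\Omega$. A nodal domain has $\Lambda(\Omega)=\lambda$, while a local nodal domain may have a much larger first eigenvalue. We call $\Omega$ \emph{$\delta$-subcritical} if $\Lambda(\Omega)\ge(1+\delta)\lambda$. This property passes to open subsets. The next theorem says that such domains are exceptional, and that very small ones are exponentially rare.

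\begin{theorem}\label{main}
Let $\delta\in(0,1)$, let $u$ be an eigenfunction with eigenvalue $\lambda>0$, and let $r\le r_0(M,g)$. Then $u$ has at most $C\lambda^{\frac{n-1}{2}}$ $\delta$-subcritical local nodal domains at $(x,r)$. For every $A\ge1$, at most
$$Ce^{-cA}\lambda^{\frac{n-1}{2}}$$
of them have volume not exceeding $r^n(A\sqrt\lambda)^{1-n}$.
\end{theorem}

\begin{remark}
For $n\ge3$ the factor $e^{-cA}$ cannot be replaced by one that decays faster than every exponential. Indeed, for $r=\lambda^{-1/2}$ the domain in Theorem \ref{sharp} is subcritical by the Faber--Krahn inequality, and it is counted for some $A\asymp\log\lambda$.
\end{remark}

\begin{remark}
We do not find the best value of $\gamma$; the corresponding global problem is also open. Nor do we decide whether a smooth hypersurface always meets only $O(k^{(n-1)/n})$ nodal domains.
\end{remark}

\section{The main tools.}

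\subsection{The Remez inequality.}
We use the following theorem of Logunov and Malinnikova \cite{LM18,LM19}, in the form stated in \cite[Section 2.1]{CLMM}. If $u$ is an eigenfunction with eigenvalue $\lambda>0$, $B$ is a coordinate ball, and $E\subset B$ has positive measure, then
\begin{equation}\label{remez}
\sup_E|u|\ge c\left(\frac{c|E|}{|B|}\right)^{CN}\sup_B|u|.
\end{equation}
Applied to a sublevel set, it gives for all $t\ge0$
\begin{equation}\label{sublevel}
\Big|\Big\{y\in B:\ |u(y)|\le e^{-t}\sup_B|u|\Big\}\Big|\le Ce^{-ct/N}|B|.
\end{equation}

\subsection{A growth lemma for subcritical domains.}
Lemmas of the following type go back to Landis \cite{La}. The version in \cite{CLMM} requires $\Omega$ to fill only a small fraction of each ball of radius $1/N$. We need only subcriticality. The proof uses Widman's hole-filling device.

\begin{lemma}\label{growth}
There are $\eps_0,c>0$ such that the following holds. Let $\Omega$ be a $\delta$-subcritical local nodal domain at $(x,r)$, and let $\overline{Q(y,\rho)}\subset B(x,2r)$. If
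$$0<\eps\le\min(\eps_0,1/N),\qquad|\Omega\cap Q(y,\rho)|\le\eps^{n-1}\rho^n,$$
then
$$\sup_{\Omega\cap Q(y,\rho/4)}|u|\le e^{-c/\eps}\sup_{\Omega\cap Q(y,\rho)}|u|.$$
\end{lemma}

\begin{proof}
Let $w=|u|$ in $\Omega$ and $w=0$ in the rest of $B(x,2r)$. Then $w$ is locally Lipschitz and $\Delta_gw+\lambda w\ge0$ weakly. Let $\eta$ be a Lipschitz function with compact support in $B(x,2r)$. Both $\eta w$ and $\eta^2w$ belong to $H^1_0(\Omega)$. Testing the equation with $\eta^2w$ gives
$$\int|\nabla(\eta w)|^2=\int|\nabla\eta|^2w^2+\lambda\int\eta^2w^2,$$
with gradients and integrals taken in the metric $g$. By subcriticality, the last term is at most $(1+\delta)^{-1}$ times the left side. Therefore
$$\int|\nabla(\eta w)|^2\le(1+\delta^{-1})\int|\nabla\eta|^2w^2 .$$
Now pass to coordinates. Put $Q_t=Q(y,t)$, $D(t)=\int_{Q_t}|\nabla w|^2$ and $S=\sup_{Q_\rho}w$. Choosing a cutoff equal to $1$ on $Q_t$, we obtain
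\begin{equation}\label{cacc}
D(t)\le Ch^{-2}\int_{Q_{t+h}\setminus Q_t}w^2\qquad\text{for }t+h\le\rho.
\end{equation}
We also use Poincar\'e's inequality: if $w$ vanishes on at least half of a cube $q$ of side $h$, then $\int_qw^2\le Ch^2\int_q|\nabla w|^2$.

Fix $a>0$ with $2^{n+1}a^{n-1}\le1/2$, and put
$$p=\lfloor a/\eps\rfloor,\qquad h=\frac{\rho}{2p},\qquad t_i=(p+i)h\quad(0\le i\le p).$$
Up to a null set, each shell $Q_{t_{i+1}}\setminus Q_{t_i}$ is a union of grid cubes of side $h$. The number of shells in which $\Omega$ has measure greater than $h^n/2$ is at most $2\eps^{n-1}(2p)^n\le p/2$. In any other shell Poincar\'e's inequality applies to every cube, and \eqref{cacc} yields $D(t_i)\le C\big(D(t_{i+1})-D(t_i)\big)$. That is,
$$D(t_i)\le\frac{C}{C+1}\,D(t_{i+1}).$$
Since $D$ is nondecreasing, one more application of \eqref{cacc} gives
$$D(\rho/2)\le Ce^{-cp}D(t_{p-1})\le Cp^2e^{-cp}\rho^{n-2}S^2.$$
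Poincar\'e's inequality also applies to $Q_{\rho/2}$, so $\int_{Q_{\rho/2}}w^2\le C\rho^2D(\rho/2)$.

Finally, let $z\in Q_{\rho/4}$. We may assume $\rho\le1$, so $\eps\rho\le1/N$. The local bound for subsolutions \cite[Theorem 8.17]{GT}, used in $Q(z,\eps\rho)\subset Q_{\rho/2}$, gives
$$w(z)^2\le C(\eps\rho)^{-n}\int_{Q_{\rho/2}}w^2\le C\eps^{-n-2}e^{-c/\eps}S^2 .$$
For small $\eps_0$ the exponential absorbs the factor $C\eps^{-n-2}$.
\end{proof}

\subsection{A subharmonic function in the plane.}
Dong \cite{D} bounded the Laplacian of $\log(|\nabla u|^2+\lambda u^2/2)$ from below in terms of $\lambda$ and the curvature. A $C^1$ metric need not have bounded curvature, so we prove a substitute for bounded potentials. It combines the similarity principle with Richberg's method of gluing subharmonic functions.

\begin{lemma}\label{subh}
Let $u$ be a real solution of $\Delta u+Vu=0$ in $\D_1$, where $|V|\le\mu^2$ and $\mu\ge1$. Put $F=(\mu u,\partial u)\in\C^2$, where $\partial=\partial/\partial z$. Then there is a subharmonic function $\phi$ in $\D_{1/2}$ with
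$$\log|F|-2\le\phi\le\log|F|+65\mu^2 .$$
\end{lemma}

\begin{proof}
We have $F\in W^{1,p}_{\rm loc}$ for all finite $p$, and $\bar\partial F=(\mu\overline{\partial u},-Vu/4)$. Hence $|\bar\partial F|\le\mu|F|$, and we can write $\bar\partial F=\mathcal AF$ with a measurable matrix $\mathcal A$ of norm at most $\mu$.

Put $\kappa=1/(8\mu)$. Choose finitely many points $z_j\in\overline{\D_{1/2}}$ such that the discs $|z-z_j|<\kappa/2$ cover $\D_{1/2}$. The Cauchy transform $\mathcal C$ of the disc $|z-z_j|<\kappa$ has norm at most $2\kappa$ on $L^\infty$. So the equation $G=I+\mathcal C(\mathcal AG)$ has a matrix solution with $\|G-I\|\le1/3$. Since $\bar\partial G=\mathcal AG$, the vector function $H_j=G^{-1}F$ is holomorphic in this disc, and $\frac34|F|\le|H_j|\le\frac32|F|$.

Define
$$\phi_j=\log|H_j|+\frac{4(|z|^2-|z-z_j|^2)}{\kappa^2},\qquad\Psi=\log|F|+\frac{4|z|^2}{\kappa^2}.$$
The term added to $\log|H_j|$ is affine, so $\phi_j$ is subharmonic. We have $\phi_j\le\Psi+1/2$ throughout its disc. Moreover,
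$$\phi_j\ge\Psi-\tfrac32\quad\text{if }|z-z_j|<\tfrac\kappa2,\qquad\phi_j\le\Psi-\tfrac74\quad\text{if }|z-z_j|\ge\tfrac{3\kappa}4 .$$
Set $\phi(z)=\max\{\phi_j(z):|z-z_j|<\kappa\}$. By the last two inequalities, $\phi_j$ does not affect the maximum near the boundary of its disc. Thus $\phi$ is locally a maximum of finitely many subharmonic functions. It satisfies $\Psi-3/2\le\phi\le\Psi+1/2$, which implies the claim.
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{count} and \ref{volume}.}

Throughout this section $\rho_0=c_0r$, with $c_0=c_0(M,g)$ so small that $\overline{Q(y,\rho_0)}\subset B(x,2r)$ for all $y\in B(x,r)$. We also fix a coordinate ball $B'\supset B(x,2r)$ of radius $Cr$.

\subsection{The number of subcritical domains.}
We prove Theorem \ref{main}. Normalize $\sup_{B'}|u|=1$, and suppose first that $A\ge A_0$, where $A_0$ is a large constant. Consider the $\delta$-subcritical local nodal domains $\Omega$ with $\Vol(\Omega)\le r^n(AN)^{1-n}$. They satisfy
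$$|\Omega|\le\eps^{n-1}\rho_0^n,\qquad\text{where }\eps=\frac{C_0}{AN}$$
and $C_0$ depends only on $(M,g)$. If $A_0$ is large enough, then $\eps\le\min(\eps_0,1/N)$.

For each such $\Omega$ pick $y_\Omega\in\Omega\cap B(x,r)$. Put $\rho_j=4^{-j}\rho_0$, and let $j(\Omega)$ be the least $j$ with
$$|\Omega\cap Q(y_\Omega,\rho_j)|>\eps^{n-1}\rho_j^n .$$
This index exists because $\Omega$ is open, and it is at least $1$. If $j(\Omega)=j$, then Lemma \ref{growth} applies at the radii $\rho_0,\dots,\rho_{j-1}$. Hence
$$|u|\le e^{-cj/\eps}\quad\text{on }\Omega\cap Q(y_\Omega,\rho_j).$$
These sets are disjoint for different $\Omega$. By \eqref{sublevel}, those with $j(\Omega)=j$ have total measure at most $Ce^{-cjA}r^n$, while each has measure greater than $\eps^{n-1}\rho_j^n$. So the number of domains under consideration is at most
$$\sum_{j\ge1}\frac{Ce^{-cjA}r^n}{\eps^{n-1}\rho_j^n}\le C(AN)^{n-1}\sum_{j\ge1}4^{nj}e^{-cjA}\le CN^{n-1}e^{-cA/2},$$
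provided $A_0$ is large enough.

At most $C(A_0N)^{n-1}$ disjoint subsets of $B(x,2r)$ can have volume greater than $r^n(A_0N)^{1-n}$. Together with the case $A=A_0$, this bounds the total number of $\delta$-subcritical local nodal domains by $CN^{n-1}$. That bound also covers the range $1\le A\le A_0$. \qed

\subsection{The number of all local nodal domains.}
We prove Theorem \ref{count}. The case $k=1$ is trivial, so let $\lambda=\lambda_k>0$. The number $\delta$ will be chosen depending only on $n$. Each local nodal domain at $(x,r)$ contains a component of $B(x,(1+\delta)r)\setminus Z_{u_k}$ that meets $B(x,r)$. It suffices to count these components.

Cover $B(x,r)$ by at most $C$ balls $B(x_i,\delta r/2)$ with $x_i\in B(x,r)$. A $\delta$-subcritical component contains a $\delta$-subcritical local nodal domain at one of the pairs $(x_i,\delta r/2)$. By Theorem \ref{main} there are at most $C\lambda^{(n-1)/2}$ such components.

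The other components have $\Lambda<(1+\delta)\lambda$. Make a linear change of coordinates so that $g(x)$ is the identity matrix. If $r_0$ is small, then $g$ differs from the Euclidean metric by a factor of at most $1+\delta$ on $B(x,2r)$. So these components are disjoint subsets of a Euclidean ball of volume at most $(1+C_n\delta)\Vol(B(x,r))$, and their Euclidean first eigenvalues are at most $(1+C_n\delta)\lambda$. Here $C_n$ depends only on $n$. By Lemma \ref{packing} in the Appendix, their number is at most
$$(1+C_n'\delta)\,\nu\,\Vol(B(x,r))\,\frac{\lambda^{n/2}}{V_n}+C,\qquad\text{where }\nu=\nu(n)<1.$$
Weyl's law gives $\lambda_k^{n/2}/V_n=(\gamma_n+o(1))\,k/\Vol(M)$. Fix $\delta$ with $(1+C_n'\delta)\nu<1$, and take $\gamma$ strictly between $(1+C_n'\delta)\nu\gamma_n$ and $\gamma_n$. This proves the theorem for large $k$. The finitely many remaining values of $k$ are absorbed in the term $Ck^{(n-1)/n}$. \qed

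\subsection{The volume of a local nodal domain.}
We prove Theorem \ref{volume}. The Faber--Krahn inequality in $\R^n$ reads $|U|\ge V_n\Lambda(U)^{-n/2}$. Since $g$ is nearly Euclidean on small balls, we can choose $\delta$ and $r_0$, depending on $\theta$, so that every open subset of $B(x,2r)$ of volume less than $\theta V_n\lambda^{-n/2}$ is $\delta$-subcritical. We may therefore assume that $\Omega$ is $\delta$-subcritical.

If $n\ge3$, apply Theorem \ref{main} with $A=C\log\lambda$, where $C$ is so large that the bound there is less than $1$. This gives $\Vol(\Omega)>r^n(A\sqrt\lambda)^{1-n}$, as required.

Now let $n=2$. We first show that every $\delta$-subcritical local nodal domain at $(x,r)$ satisfies
\begin{equation}\label{planar}
\Vol(\Omega)\ge\frac{c\,r^2}{N+\lambda r^2}.
\end{equation}
Note that $\Omega$ is not relatively compact in $B(x,2r)$, since otherwise $u|_\Omega\in H_0^1(\Omega)$ and $\Lambda(\Omega)\le\lambda$.

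Put $\eps=|\Omega|/\rho_0^2$. We may assume $\eps\le\min(\eps_0,1/N)$, as otherwise \eqref{planar} holds. Pick $y\in\Omega\cap B(x,r)$ and normalize $\sup_{Q(y,\rho_0)}|u|=1$. By Lemma \ref{growth}, $|u|\le e^{-c/\eps}$ on $\Omega\cap Q(y,\rho_0/4)$.

By the Korn--Lichtenstein theorem, $M$ has a finite atlas of isothermal charts that are bi-Lipschitz with respect to ours. Translating and dilating by a factor comparable to $1/r$, we get an isothermal coordinate $z$ with $z(y)=0$ in which $\D_1$ lies inside $Q(y,\rho_0/4)$. In this coordinate
$$\Delta u+Vu=0,\qquad|V|\le\mu^2:=1+C\lambda r^2,\qquad|u|\le1\quad\text{in }\D_1 .$$
Elliptic estimates give $\|\nabla u\|_{C^{1/2}(\D_{1/2})}\le C_1\mu^2$.

We claim that the gradient is also small on $\Omega$. Let $z\in\Omega$, $|z|\le1/4$, and $G=|\nabla u(z)|$. Starting at $z$, follow the direction of $\nabla|u|(z)$ along a straight segment of length $s=(G/(2C_1\mu^2))^2\le1/4$. On this segment $|u|$ increases at rate at least $G/2$, so the segment stays in $\Omega$. Hence $Gs/2\le e^{-c/\eps}$, that is, $G^3\le C\mu^4e^{-c/\eps}$.

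The function $\phi$ of Lemma \ref{subh} therefore satisfies
$$\phi\le C\mu^2\quad\text{in }\D_{1/2},\qquad\phi\le-c/\eps+C\mu^2\quad\text{on }\Omega\cap\overline{\D_{1/4}}.$$
The last set contains an arc $\Gamma$ from $0$ to $\partial\D_{1/4}$. By Beurling's projection theorem \cite[Chapter III]{GM}, the harmonic measure of $\Gamma$ in $\D_{1/4}\setminus\Gamma$ is at least an absolute constant at every point of $\D_{1/8}\setminus\Gamma$. The two-constants theorem now gives
$$\log|u|\le\phi+2\le-c/\eps+C\mu^2\quad\text{in }\D_{1/8}.$$
On the other hand, $\D_{1/8}$ corresponds to a subset of $B'$ of measure at least $c|B'|$. So $\sup_{\D_{1/8}}|u|\ge e^{-CN}$ by \eqref{remez}. Thus $1/\eps\le C(N+\mu^2)$, and \eqref{planar} follows.

Let $r_1=N^{-1/2}$ and let $K$ be a large constant. If $r\le Kr_1$, then $\lambda r^2\le K^2N$, and \eqref{planar} gives $\Vol(\Omega)\ge c_Kr^2/N$, as required.

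If $r>Kr_1$, then $\Omega$ crosses the annulus $B(x,2r)\setminus B(x,r)$. So there are at least $K/4-1$ disjoint balls $B(y_i,2r_1)\subset B(x,2r)$ with $y_i\in\Omega$. The local nodal domain at $(y_i,r_1)$ that contains $y_i$ lies in $\Omega$, and is therefore $\delta$-subcritical. By \eqref{planar} its area is at least $c/\lambda$, with $c$ independent of $K$. For $K$ large enough these areas add up to at least $V_2/\lambda$. \qed

\section{Proof of Theorem \ref{sharp}.}

Let $\lambda=\ell(\ell+n-1)$, where $\ell$ is the degree of the spherical harmonic. It suffices to give one example for each entry of the minimum.

\subsection{Two classical examples.}
The zonal harmonic of degree $\ell$ has a nodal domain that is a polar cap. By the Mehler--Heine formula its volume is $(1+o(1))V_n\lambda^{-n/2}$. For every $r$, the local nodal domain centered at the pole and containing it lies in this cap. This gives the first entry.

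If $n=2$, the harmonic $\operatorname{Re}(x_1+ix_2)^\ell$ divides each disc centered at the pole into $2\ell$ congruent sectors. This gives the second entry for $n=2$.

\subsection{A narrow tube in dimension $n\ge3$.}
Write points of $\R^{n+1}$ as $(s,t,x,v,y)$, with $v\in\R^{n-3}$ and the other coordinates real. For $n=3$ the variable $v$ is absent. For an entire function $\varphi$ of the $n$ variables $(s,t,x,v)$, put
\begin{equation}\label{ext}
\E\varphi=\sum_{j\ge0}\frac{(-1)^jy^{2j}}{(2j)!}\,\Delta^j\varphi .
\end{equation}
This is the harmonic extension of $\varphi$ that is even in $y$. Its elementary properties are recorded in Lemma \ref{cauchy}.

Let $W(\xi,\eta,\zeta)$, with $\xi,\zeta\in\R$ and $\eta\in\R^{n-3}$, be the radial solution of $\Delta W+W=0$ in $\R^{n-1}$ with $W(0)=1$. It is entire and is a Bessel function of the radius, up to a power factor. Fix $b>0$ such that $W<0$ on the sphere of radius $b$. Let $q_d(\xi,\eta)$ be the Taylor polynomial of degree $d$ of $W(\xi,\eta,0)$ at the origin.

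For large $\ell$ define
$$d=\Big\lfloor\frac{\log\ell}{8}\Big\rfloor,\qquad m=\Big\lfloor\frac{\ell}{3d}\Big\rfloor,\qquad K=md^2,\qquad T(t)=\Big(\frac t7\Big)^d .$$
Then $K\asymp\ell\log\ell$ and $49^d\le\sqrt\ell$. Consider
$$f(t,x,v)=\Big[x^{d-1}\big(d\,T(t)-(d-1)x\big)\Big]^m\;t^d\;q_d\Big(\frac Kt\big(x-T(t)\big),\,\frac Kt\,v\Big).$$
The polynomial in square brackets has degree only $2d-1$. However, it has a ridge along the curve $x=T(t)$, on which it grows like $t^{d^2}$. This gain of a factor of order $d$ is the source of the logarithm.

The factor $t^d$ clears the denominators, so $f$ is a polynomial. Its degree is at most $(2d-1)m+d^2\le\ell$. Therefore
$$P(s,t,x,v)=s^\ell f\Big(\frac t{rs},\frac x{rs},\frac v{rs}\Big)$$
is a homogeneous polynomial of degree $\ell$. So $U=\E P$ is a real homogeneous harmonic polynomial of degree $\ell$, and its restriction to $S^n$ is an eigenfunction with eigenvalue $\lambda$.

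For $a\in[1,6]$ put $h=a/K$ and
$$X_a(\xi,\eta,\zeta)=\big(1,\ ra,\ r(T(a)+h\xi),\ rh\eta,\ rh\zeta\big).$$
Note that $U(X_a(0))=f(a,T(a),0)=T(a)^{dm}a^d>0$.

\begin{lemma}\label{wall}
There are $\ell_0$ and $r_0>0$, depending only on $n$, such that
$$U(X_a(\xi,\eta,\zeta))<0$$
whenever $\ell\ge\ell_0$, $r\le r_0$, $a\in[1,6]$ and $\xi^2+|\eta|^2+\zeta^2=b^2$.
\end{lemma}

\begin{proof}
If the lemma is false, it fails along a sequence with $\ell\to\infty$, $r\to0$ and $a\in[1,6]$. Rescale $P$ by the factor $rh$ around the corresponding point of the ridge:
$$\varphi(\sigma,\tau,\xi,\eta)=\frac{P\big(1+rh\sigma,\ r(a+h\tau),\ r(T(a)+h\xi),\ rh\eta\big)}{f(a,T(a),0)}.$$
We will show that
\begin{equation}\label{limit}
\varphi\longrightarrow e^\tau W(\xi,\eta,0)\quad\text{locally uniformly on }\C^n.
\end{equation}
All error terms below are uniform on compact subsets of $\C^n$.

Put $s=1+rh\sigma$. The numerator of $\varphi$ equals $s^\ell f(t',x',v')$, where
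\begin{align*}
t'&=(a+h\tau)/s=a+h(\tau+o(1)),\\
x'&=(T(a)+h\xi)/s=T(a)+h(\xi+o(1)),\\
v'&=h\eta/s=h(\eta+o(1)).
\end{align*}
Here we used $r\to0$. Since $\ell h=O(1/d)$, we have $s^\ell\to1$. Since $dh\to0$, we have $(t'/a)^d=1+O(dh)\to1$. As $d\,T(a)\le d(6/7)^d\to0$, it follows that
$$T(t')-T(a)=O(dh\,T(a))=o(h),\qquad x'-T(t')=h(\xi+o(1)).$$
Also $K/t'=(1+o(1))/h$, and $d\to\infty$. Hence
$$q_d\Big(\frac K{t'}\big(x'-T(t')\big),\,\frac K{t'}\,v'\Big)\longrightarrow W(\xi,\eta,0).$$

It remains to treat the square bracket. At $(t',x')$ it equals $T(t')^d\,\Phi(1+\beta)$, where
$$\Phi(z)=z^{d-1}\big(d-(d-1)z\big),\qquad\beta=\frac{x'-T(t')}{T(t')}=O\Big(\frac{7^d}K\Big).$$
We have $\Phi(1)=1$ and $\Phi'(z)=d(d-1)z^{d-2}(1-z)$. Since $d\beta\to0$, this gives $\Phi(1+\beta)=1+O(d^2|\beta|^2)$. Now
$$md^2|\beta|^2=O(49^d/K)\longrightarrow0,$$
so $\Phi(1+\beta)^m\to1$. Finally,
$$\Big(\frac{T(t')}{T(a)}\Big)^{dm}=\Big(\frac{t'}a\Big)^K=\Big(1+\frac{\tau+o(1)}K\Big)^K\longrightarrow e^\tau .$$
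Multiplying these limits proves \eqref{limit}.

The function $e^\tau W(\xi,\eta,\zeta)$ is entire, harmonic in $(\sigma,\tau,\xi,\eta,\zeta)$, and even in $\zeta$. So it is the extension \eqref{ext} of the limit in \eqref{limit}, with $\zeta$ in the role of $y$. By Lemma \ref{cauchy}, $\E\varphi$ converges to it locally uniformly, and $\E\varphi$ is the corresponding rescaling of $U$. Setting $\sigma=\tau=0$, we obtain
$$\frac{U(X_a(\xi,\eta,\zeta))}{f(a,T(a),0)}\longrightarrow W(\xi,\eta,\zeta)$$
uniformly on the sphere of radius $b$. There $W$ is a negative constant, which contradicts the choice of the sequence.
\end{proof}

To finish, identify the hemisphere $s>0$ with the hyperplane $s=1$ by central projection. This preserves the sign of $U$. Within distance $O(r)$ of the point $(1,0,\dots,0)$, it changes lengths and volumes by a factor $1+O(r^2)$. The tube
$$\mathcal T=\{X_a(\xi,\eta,\zeta):\ 1\le a\le6,\ \xi^2+|\eta|^2+\zeta^2\le b^2\}$$
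has length $5r$ in the direction $t$, and its cross-sections are balls of radius at most $6br/K$. So its volume is at most $Cr^nK^{1-n}$.

Let $p=X_{7/2}(0)$. For small $r_0$, the geodesic ball $B(p,2r)$ lies in the slab $r<t<6r$. By Lemma \ref{wall}, $U<0$ on the part of $\partial\mathcal T$ in this slab, while $U(p)>0$. Hence the local nodal domain $\Omega$ at $(p,r)$ that contains $p$ lies in $\mathcal T$. Consequently
$$\Vol(\Omega)\le\frac{Cr^n}{K^{n-1}}\le\frac{Cr^n}{(\sqrt\lambda\log\lambda)^{n-1}}.$$
This completes the proof of Theorem \ref{sharp}. \qed

\section{Appendix.}

We include proofs of two auxiliary facts. The idea of the first is due to Bourgain \cite{B} and Steinerberger \cite{S}.

\begin{lemma}\label{packing}
There are $\nu<1$ and $C$, depending only on $n\ge2$, such that for every $\mu>0$ a ball $B\subset\R^n$ contains at most $\nu|B|\mu^{n/2}/V_n+C$ disjoint open sets $U$ with $\Lambda(U)\le\mu$.
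\end{lemma}

\begin{proof}
By scaling, let $\mu=1$. Each set then has volume at least $V_n$. The stability theorem for the Faber--Krahn inequality \cite{FMP} implies the following. For every $\eta>0$ there is $\sigma>0$ such that, if $\Lambda(U)\le1$ and $|U|\le(1+\sigma)V_n$, then the symmetric difference of $U$ and some ball of volume $V_n$ has measure at most $\eta$.

Let $K_1$ be the number of our sets with $|U|\le(1+\sigma)V_n$, and let $K_2$ be the number of the others. Any two of the $K_1$ associated balls overlap in measure at most $2\eta$. So they become disjoint after being shrunk by a factor that tends to $1$ as $\eta\to0$. For small $\eta$ they all meet $B$. The maximal density of a packing of $\R^n$ by equal balls is less than $1$. We can therefore fix $\eta$, $q<1$ and $R_0$ so that $K_1V_n\le q|B|$ whenever the radius of $B$ exceeds $R_0$.

We also have $K_1V_n+(1+\sigma)K_2V_n\le|B|$. Adding $\sigma$ times the previous inequality gives
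$$(K_1+K_2)V_n\le\frac{1+\sigma q}{1+\sigma}\,|B| .$$
If the radius of $B$ is at most $R_0$, then $K_1+K_2\le|B|/V_n\le C$.
\end{proof}

\begin{lemma}\label{cauchy}
If $\varphi$ is entire on $\C^n$, then the series \eqref{ext} defines the unique entire function on $\C^{n+1}$ that is harmonic, even in $y$, and equal to $\varphi$ at $y=0$. The map $\E$ is continuous for locally uniform convergence. It commutes with translations of the first $n$ variables and with dilations of all variables. It sends real homogeneous polynomials to real homogeneous polynomials of the same degree.
\end{lemma}

\begin{proof}
Let $S$ be the supremum of $|\varphi|$ on the polydisc of radius $R$ centered at $z$. The operator $\Delta^j$ is a sum of $n^j$ derivatives of order $2j$, so Cauchy's estimates give $|\Delta^j\varphi(z)|\le n^j(2j)!R^{-2j}S$. Hence the series converges geometrically and $|\E\varphi(z,y)|\le2S$ when $R^2\ge2n|y|^2$. This proves convergence and continuity.

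A power series $\sum_j\varphi_j(z)y^{2j}$ is harmonic exactly when $(2j+2)(2j+1)\varphi_{j+1}=-\Delta\varphi_j$ for all $j$. This gives harmonicity and uniqueness. The remaining assertions are immediate from \eqref{ext}.
\end{proof}

\begin{thebibliography}{CLMM}

\bibitem[BM]{BM} P. B\'erard and D. Meyer, \emph{In\'egalit\'es isop\'erim\'etriques et applications}, Ann. Sci. \'Ecole Norm. Sup. (4) 15 (1982).

\bibitem[B]{B} J. Bourgain, \emph{On Pleijel's nodal domain theorem}, Int. Math. Res. Not. (2015); arXiv:1308.4422.

\bibitem[CLMM]{CLMM} S. Chanillo, A. Logunov, E. Malinnikova and D. Mangoubi, \emph{Local version of Courant's nodal domain theorem}, J. Differential Geom. 126 (2024), 49--63; arXiv:2008.00677.

\bibitem[CM]{CM} S. Chanillo and B. Muckenhoupt, \emph{Nodal geometry on Riemannian manifolds}, J. Differential Geom. 34 (1991).

\bibitem[Ch]{Ch} P. Charron, \emph{Capacity estimates and improved lower bounds for the inner radius of nodal domains}, arXiv:2608.01345.

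\bibitem[D]{D} R.-T. Dong, \emph{Nodal sets of eigenfunctions on Riemann surfaces}, J. Differential Geom. 36 (1992).

\bibitem[DF]{DF} H. Donnelly and C. Fefferman, \emph{Growth and geometry of eigenfunctions of the Laplacian}, in Analysis and Partial Differential Equations, Dekker, 1990.

\bibitem[FMP]{FMP} N. Fusco, F. Maggi and A. Pratelli, \emph{Stability estimates for certain Faber--Krahn, isocapacitary and Cheeger inequalities}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 8 (2009).

\bibitem[GM]{GM} J. Garnett and D. Marshall, \emph{Harmonic Measure}, Cambridge University Press, 2005.

\bibitem[GT]{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem[HL]{HL} X. Han and G. Lu, \emph{A geometric covering lemma and nodal sets of eigenfunctions}, Math. Res. Lett. 18 (2011).

\bibitem[La]{La} E. M. Landis, \emph{Some problems of the qualitative theory of second order elliptic equations}, Russian Math. Surveys 18 (1963).

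\bibitem[LM1]{LM18} A. Logunov and E. Malinnikova, \emph{Quantitative propagation of smallness for solutions of elliptic equations}, Proceedings of the ICM, Rio de Janeiro, 2018.

\bibitem[LM2]{LM19} A. Logunov and E. Malinnikova, \emph{Lecture notes on quantitative unique continuation for solutions of second order elliptic equations}, arXiv:1903.10619.

\bibitem[Lu]{Lu} G. Lu, \emph{Covering lemmas and an application to nodal geometry on Riemannian manifolds}, Proc. Amer. Math. Soc. 117 (1993).

\bibitem[M]{M} D. Mangoubi, \emph{The volume of a local nodal domain}, J. Topol. Anal. 2 (2010), 259--275; arXiv:0806.3327.

\bibitem[P]{P} \AA. Pleijel, \emph{Remarks on Courant's nodal line theorem}, Comm. Pure Appl. Math. 9 (1956).

\bibitem[S]{S} S. Steinerberger, \emph{A geometric uncertainty principle with an application to Pleijel's estimate}, Ann. Henri Poincar\'e 15 (2014).

\bibitem[W]{W} Z. Wang, \emph{Sharp lower bounds for the volumes of nodal and positivity sets of harmonic functions}, arXiv:2609.11444.

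\end{thebibliography}
\end{document}
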